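\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Kt}{\widetilde K}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
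\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The kind of the Cousin group of a number field]{The kind of the Cousin group of a number field:\\ a frame criterion and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A number field $K$ with $r_1$ real and $r_2\ge1$ complex places, together with a set $S$ of embeddings representing its places, defines a complex Lie group $T_{K,S}$. Oeljeklaus found a Galois criterion for this group to have an ample Riemann form. We sharpen his theorem by determining, for each $\ell$, when there is such a form of kind $\ell$, that is, when $T_{K,S}$ is an extension of an abelian variety by $\C^{\ell}\times(\C^{\times})^{r_1-2\ell}$. The additional condition is a system of quadratic equations over the largest totally real subfield of $K$. We solve it for all $\ell$ when $r_1\le2r_2$, and we list all semi-abelian $T_{K,S}$ when $r_1<4r_2$. In general the equations cannot be replaced by a Galois criterion: fields with the same Galois data can give different answers, and deciding whether $T_{K,S}$ is semi-abelian is equivalent to Hilbert's tenth problem over $\Q$.

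\medskip
\noindent{\scshape R\'esum\'e.} Nous pr\'ecisons un th\'eor\`eme d'Oeljeklaus en d\'eterminant les entiers $\ell$ pour lesquels le groupe $T_{K,S}$ d'un corps de nombres est extension d'une vari\'et\'e ab\'elienne par $\C^{\ell}\times(\C^{\times})^{r_1-2\ell}$. La r\'eponse est galoisienne si $r_1\le2r_2$, mais ne l'est pas en g\'en\'eral~: le cas $\ell=0$ \'equivaut au dixi\`eme probl\`eme de Hilbert sur $\Q$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a number field of signature $(r_1,r_2)$ with $r_2\ge1$, and let $S$ be a set of embeddings $K\to\C$ in which every place is represented once. Through $S$ the integers of $K$ become a discrete subgroup of $\C^{r_1+r_2}$, with quotient $T_{K,S}$. This quotient is compact if $r_1=0$. Otherwise it is a Cousin group, a noncompact complex Lie group on which all holomorphic functions are constant. It is called \emph{quasi-abelian} when it has an ample Riemann form.

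For $r_1=0$ the quasi-abelian $T_{K,S}$ are the abelian varieties of Shimura and Taniyama~\cite{ST}. Noncompact families were constructed by Andreotti and Gherardelli~\cite{AG}, by Dodson, and by Abe~\cite{Abe13}. The general case was settled recently by Oeljeklaus~\cite{Oe}. He proved that the only obstruction is a complex conjugation of the Galois closure that swaps two complex embeddings in $S$, and he deduced that every quasi-abelian $T_{K,S}$ is lifted from a canonical subfield $K_c$.

This does not yet say what sort of algebraic group $T_{K,S}$ is. Andreotti and Gherardelli attach to an ample Riemann form an integer $\ell$ between $0$ and $r_1/2$, its \emph{kind}. A form of kind $\ell$ presents the group as an extension of an abelian variety by $\C^{\ell}\times(\C^{\times})^{r_1-2\ell}$. Abe and Umeno~\cite{AU} defined the kind $\kappa$ of a quasi-abelian group as the least $\ell$ that occurs, and showed by an example that it can be positive. The groups of kind $0$ are the semi-abelian ones. They appear in the theory of algebraic addition theorems~\cite{Abe18}, and they are the groups wanted in Valli\`eres' proposal to carry complex multiplication over to arbitrary number fields. The search for them is one of the motivations stated in~\cite{Oe}, whose introduction gives the history and further references. The kind of $T_{K,S}$ is known to be $0$ when $r_1=0$ or $r_2=1$, but it is not determined in~\cite{Oe}.

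For which $\ell$ does $T_{K,S}$ have an ample Riemann form of kind $\ell$? We give a criterion, and then show that it cannot be made combinatorial.

The criterion (Theorem~\ref{thm:main}) involves the largest totally real subfield $K^{+}$, the set $I$ of its places that lie below a complex place of $K$, and the number $\mu=r_2/|I|$. Besides the condition of~\cite{Oe}, it asks for a \emph{frame}: a symplectic subspace of dimension $2\mu$ in $(K^{+})^{2(r_2+\ell)}$ whose conjugates at the places in $I$ are pairwise orthogonal. No positivity condition remains, and the kind does not depend on $S$. In many cases frames can be found or excluded by hand (Theorem~\ref{thm:values}). We obtain a sharp upper bound for $\kappa$ together with all cases of equality, the value of $\kappa$ for $r_1\le2r_2$, and the list of semi-abelian groups for $r_1<4r_2$ and for $r_2\le2$. The asymptotic kind of the powers of $T_{K,S}$ is given by the fractional Haemers bound of a graph.

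All these answers depend only on the Galois group and complex conjugation, and one would expect the same in general. This is false. Every system of homogeneous quadratic equations over $\Q$ can be encoded in a number field in such a way that it has a nonzero rational solution exactly when $T_{K,S}$ is semi-abelian (Theorem~\ref{thm:universal}). It follows that the kind is not a function of the Galois data, and that recognising the semi-abelian $T_{K,S}$ is equivalent to Hilbert's tenth problem over $\Q$. A negative solution of that problem is given in the recent preprint~\cite{OAI}; none of our proofs uses it.

Frames are a symplectic, Galois-twisted version of the orthogonal representations of graphs introduced by Lov\'asz~\cite{Lo}, and the idea of encoding equations in configurations goes back to von Staudt and Mn\"ev~\cite{Mn}. The difficulty here is homogeneity. All subspaces of our configuration are conjugate, and all its relations are conjugates of a single orthogonal decomposition, so auxiliary points cannot be added one at a time. We use instead all signed permutations of one vector of indeterminates. The decomposition comes from Hurwitz--Radon matrices, as in the theory of orthogonal designs~\cite{GS}, and the main work is to show that the resulting configuration is rigid.

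Section~\ref{sec:frames} collects constructions of frames. The criterion is proved in Section~\ref{sec:proof} and evaluated in Section~\ref{sec:values}. Sections~\ref{sec:words} and~\ref{sec:rigidity} contain the encoding, Section~\ref{sec:consequences} its consequences, and Section~\ref{sec:examples} some examples.

\section{Setting and statements}\label{sec:setting}

\subsection{The groups and their kind}
For a number field $L$ we put $\Sigma(L)=\Hom(L,\C)$. Throughout, $K$ has signature $(r_1,r_2)$ with $r_2\ge1$, and $S\subseteq\Sigma(K)$ is a \emph{system of representatives} of its places. Let $\Lambda$ be the image of $\OK$ under $a\mapsto(\rho(a))_{\rho\in S}$, and $T_{K,S}=\C^{r_1+r_2}/\Lambda$. The real span $\R\Lambda=\R^{r_1}\times\C^{r_2}$ has the maximal complex subspace $F=\{0\}\times\C^{r_2}$.

An \emph{ample Riemann form} is a Hermitian form on $\C^{r_1+r_2}$ that is positive definite on $F$ and whose imaginary part is integral on $\Lambda$. On $\R\Lambda$ this imaginary part has rank $2(r_2+\ell)$ with $0\le\ell\le r_1/2$, and $\ell$ is the \emph{kind} of the form. The least kind that occurs is denoted by $\kappa(T_{K,S})$. The same definitions apply to the powers $T_{K,S}^{n}$. We use two general facts.
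\begin{itemize}[leftmargin=0.8cm,itemsep=2pt]
\item If there is an ample Riemann form of kind $\ell$, then $T_{K,S}$ has a closed subgroup isomorphic to $\C^{\ell}\times(\C^{\times})^{r_1-2\ell}$ whose quotient is an abelian variety. This is the fibration theorem of Andreotti and Gherardelli~\cite[Thm.~3.1.16]{AK}.
\item If there is one of kind $\ell$, then there is one of every kind $\ell'$ with $\ell\le\ell'\le r_1/2$~\cite{AU}.
\end{itemize}
Extensions are understood as extensions of complex Lie groups. We call $T_{K,S}$ \emph{semi-abelian} if it is an extension of an abelian variety by $(\C^{\times})^{r_1}$.

\subsection{Galois data}
Write $\Kt\subseteq\C$ for the Galois closure of $K$, $G$ for its Galois group, and $c\in G$ for the restriction of complex conjugation. The conjugates of $c$ are the \emph{complex conjugations} of $\Kt$. They generate a normal subgroup $N$, whose orbits on $\Sigma(K)$ are the fibres of the restriction to the largest totally real subfield $K^{+}$~\cite[Lemma~2.3]{Oe}. We shall often use that the Galois-invariant partitions of $\Sigma(L)$ are exactly the partitions into fibres over the subfields of $L$.

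Two pairs $(K,S)$ and $(K',S')$ have \emph{the same Galois data} if some bijection $\Sigma(K)\to\Sigma(K')$ carries the permutation group $G$, its element $c$ and the set $S$ to the corresponding objects of $(K',S')$.

Our starting point is the following classification.

\begin{theorem}[Oeljeklaus~{\cite[Thms.~2.1 and~2.4]{Oe}}]\label{thm:Oe}
The group $T_{K,S}$ is quasi-abelian if and only if
\begin{enumerate}[leftmargin=1.1cm]
\item[\textup{(O)}] no two distinct complex embeddings in $S$ are swapped by a complex conjugation of $\Kt$.
\end{enumerate}
This holds if and only if there is a field $K_c$ between $K^{+}$ and $K$ with three properties: each place of $K^{+}$ lies below at most one complex place of $K_c$; all places of $K$ above a real place of $K_c$ are real; and $S$ consists of all extensions of the members of a system of representatives $S_c$ of $K_c$.
\end{theorem}

We put
\[
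  m=[K^{+}:\Q],\qquad I=\{x\in\Sigma(K^{+}):\ x\text{ lies below a complex place of }K\},\qquad \mu=r_2/|I| .
\]
Under (O) the number $\mu$ is the integer $[K:K_c]$.

\subsection{Frames}
Let $L$ be totally real, $X=\Sigma(L)$, and $I$ a nonempty subset of $X$. The letter $\omega$ denotes the standard symplectic form in any even dimension and over any field. For an $L$-subspace $P\subseteq L^{2d}$ and $x\in X$, the \emph{conjugate} $P_x\subseteq\R^{2d}$ is the span of $x(P)$.

\begin{definition}
A \emph{$(\nu,d)$-frame} for $(L,I)$ is a nondegenerate subspace $P\subseteq L^{2d}$ of dimension $2\nu$ such that the conjugates $P_i$, $i\in I$, are pairwise orthogonal for $\omega$. We write $d_\nu(L,I)$ for the least $d$ for which a $(\nu,d)$-frame exists.
\end{definition}

Let $\mathbf J_d$ be the Gram matrix of $\omega$ in dimension $2d$. After choosing a symplectic basis of $P$, a frame becomes a $2d\times2\nu$ matrix $Y$ over $L$ with
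\begin{equation}\label{eq:frame}
  Y\tp\mathbf J_d\,Y=\mathbf J_\nu,\qquad i(Y)\tp\mathbf J_d\,j(Y)=0\quad(i,j\in I,\ i\ne j).
\end{equation}

\begin{theorem}[frame criterion]\label{thm:main}
For every pair $(K,S)$ and every integer $\ell$ with $0\le\ell\le r_1/2$, the following conditions are equivalent.
\begin{enumerate}[(a),leftmargin=0.9cm,itemsep=2pt]
\item $T_{K,S}$ has an ample Riemann form of kind $\ell$.
\item $T_{K,S}$ is an extension of an abelian variety of dimension $r_2+\ell$ by $\C^{\ell}\times(\C^{\times})^{r_1-2\ell}$.
\item Condition \textup{(O)} holds, and $(K^{+},I)$ has a $(\mu,r_2+\ell)$-frame.
\end{enumerate}
Moreover, under \textup{(O)},
\begin{equation}\label{eq:kind}
  \kappa(T_{K,S}^{n})=d_{n\mu}(K^{+},I)-nr_2\qquad\text{for all }n\ge1 .
\end{equation}
In particular the kind depends only on $K^{+}$, $I$ and $r_2$.
\end{theorem}

\subsection{Explicit values}
The \emph{orthogonality graph} $\Delta$ of $(L,I)$ has vertex set $X$. Two distinct vertices are adjacent if one element of the Galois group moves both into $I$. We call $I$ a \emph{half-system} if there are subfields $L_0\subset L_1\subseteq L$ with $[L_1:L_0]=2$ such that $I$ is the preimage of a set $I_1\subseteq\Sigma(L_1)$ that restricts bijectively onto $\Sigma(L_0)$. This is a totally real analogue of a lifted CM type.

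Let $\cH(\Delta)$ be the infimum of $(\rank A)/b$ over all $b\ge1$ and all complex matrices $A=(A_{xy})_{x,y\in X}$ with $b\times b$ blocks such that $A_{xx}$ is the identity for all $x$ and $A_{xy}=0$ for adjacent $x,y$. This is the fractional Haemers bound of the complement of $\Delta$, introduced by Blasiak and studied by Bukh and Cox~\cite{BC}.

\begin{theorem}\label{thm:values}
Let $T=T_{K,S}$ be quasi-abelian, and let $\Delta$ be the orthogonality graph of $(K^{+},I)$.
\begin{enumerate}[(i),leftmargin=0.9cm,itemsep=2pt]
\item $\kappa(T)\le\mu m-r_2$, with equality if and only if $\Delta$ is complete.
\item Let $|I|\ge m/2$, as is the case whenever $r_1\le2r_2$. Then $\kappa(T)=0$ if $I$ is a half-system, and $\kappa(T)=\mu m-r_2$ otherwise.
\item Let $|I|>m/3$, as is the case whenever $r_1<4r_2$. Then $T$ is semi-abelian if and only if $|I|=m$ or $I$ is a half-system.
\item Let $|I|\le2$, as is the case whenever $r_2\le2$. Then $T$ is semi-abelian if and only if $\Delta$ is bipartite.
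\item If $m$ is prime, then $T$ is semi-abelian if and only if $|I|\in\{1,m\}$.
\item $\lim_{n\to\infty}\kappa(T^{n})/n=\mu\,\cH(\Delta)-r_2$.
\end{enumerate}
\end{theorem}

\subsection{Universality}
In general the equations~\eqref{eq:frame} are as complicated as arbitrary Diophantine equations over $\Q$.

\begin{theorem}[universality]\label{thm:universal}
Let $Q_1,\dots,Q_s\in\Z[t_0,\dots,t_n]$ be quadratic forms. For $p=1$, and for every prime $p$ outside a computable finite set, one can compute a pair $(K^{(p)},S^{(p)})$ with the following properties.
\begin{enumerate}[(i),leftmargin=0.9cm,itemsep=2pt]
\item $K^{(p)}$ is a quadratic extension of a totally real field, and $T_{K^{(p)},S^{(p)}}$ is quasi-abelian.
\item This group is semi-abelian if and only if there is a nonzero $u\in\Q^{n+1}$ with
\[
  Q_j(\sqrt p\,u_0,u_1,\dots,u_n)=0\qquad(j=1,\dots,s).
\]
\item All the pairs with $p$ prime have the same Galois data.
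\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:H10}
\begin{enumerate}[(a),leftmargin=0.9cm,itemsep=2pt]
\item The Galois data of $(K,S)$ do not determine whether $T_{K,S}$ is semi-abelian.
\item The following decision problems are many-one equivalent: whether a given $T_{K,S}$ is semi-abelian; whether a given $T_{K,S}$ has an ample Riemann form of a given kind; and whether a given polynomial with integer coefficients, in any number of variables, has a rational zero.
\end{enumerate}
\end{corollary}

In (b) the field is given by an irreducible polynomial and $S$ by approximations to some of its roots. By the main theorem of the preprint~\cite{OAI}, the third problem is undecidable; hence so are the first two.

\section{Constructions of frames}\label{sec:frames}

In this section $L$ is any totally real field, of degree $m$, and $\emptyset\ne I\subseteq X=\Sigma(L)$. We abbreviate $d_\nu=d_\nu(L,I)$. The conjugates of a frame are defined over the Galois closure of $L$ and satisfy $\gamma P_x=P_{\gamma x}$. Conversely, by Galois descent every family of subspaces with this property consists of the conjugates of one subspace of $L^{2d}$. Since $\omega$ is rational,
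\begin{equation}\label{eq:adjacent}
  P_x\perp P_y\qquad\text{whenever $x$ and $y$ are adjacent in }\Delta .
\end{equation}
Pairwise orthogonal nondegenerate subspaces are independent, and direct sums of frames are frames. Therefore
\[
  d_\nu\ge\nu|I|,\qquad d_{\nu+\nu'}\le d_\nu+d_{\nu'} .
\]
For $|I|=1$ we have $d_\nu=\nu$.

For a finite-dimensional $L$-vector space $M$ we have $M\otimes_\Q\R=\bigoplus_{x\in X}M_x$ with $M_x=M\otimes_{L,x}\R$. Rational maps and forms are extended to $\R$ and $\C$ without change of notation. As the trace form is nondegenerate, the $\Q$-linear maps $\pi\colon M\to\Q^{2d}$ correspond bijectively to the $L$-linear maps $\hat\pi\colon M\to L^{2d}$, by $\pi=\Tr_{L/\Q}\circ\hat\pi$. The trace is the sum of the embeddings, so
\begin{equation}\label{eq:trace}
  \pi|_{M_x}=\hat\pi\otimes_{L,x}\R,\qquad\text{and in particular}\qquad\pi(M_x)=\hat\pi(M)_x .
\end{equation}

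\begin{lemma}[frames from forms]\label{lem:forms}
Let $E$ be a rational alternating form of rank at most $2d$ on $M$. Suppose that the spaces $M_i$, $i\in I$, are pairwise orthogonal for $E$, and that $E$ has rank at least $2\nu$ on one of them. Then $d_\nu\le d$.
\end{lemma}

\begin{proof}
Dividing by the radical, we can write $E=\pi^{*}\omega$ with $\pi\colon M\to\Q^{2d}$. By~\eqref{eq:trace} the conjugates of $\hat\pi(M)$ at the places in $I$ are pairwise orthogonal, and $\omega$ has rank at least $2\nu$ on $\hat\pi(M)$. Any nondegenerate subspace of $\hat\pi(M)$ of dimension $2\nu$ is a frame.
\end{proof}

\begin{lemma}[change of field]\label{lem:change}
Let $L_1\subseteq L$, $\delta=[L:L_1]$, and let $I_1$ be the image of $I$ in $\Sigma(L_1)$. Then $d_\nu(L,I)\le d_{\delta\nu}(L_1,I_1)$. If $I\to I_1$ is bijective, then also $d_\nu(L,I)\le d_\nu(L_1,I_1)$.
\end{lemma}

\begin{proof}
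The second claim follows by extension of scalars. For the first, let $P\subseteq L_1^{2d}$ be a $(\delta\nu,d)$-frame. With the form $\Tr_{L/L_1}\circ\,\omega$, the space $M=L^{2\nu}$ is symplectic of dimension $2\delta\nu$ over $L_1$. So there is an $L_1$-linear isometry $\hat\pi\colon M\to P$. Put $\pi=\Tr_{L_1/\Q}\circ\hat\pi$. For $y\in\Sigma(L_1)$, the space $M_y$ is the orthogonal sum of the nondegenerate spaces $M_x$ with $x$ above $y$, and by~\eqref{eq:trace} the map $\pi$ sends it isometrically onto $P_y$. The $P_y$, $y\in I_1$, are pairwise orthogonal, so Lemma~\ref{lem:forms} applies to $\pi^{*}\omega$.
\end{proof}

\begin{lemma}[frames from matrices]\label{lem:matrices}
Let $A=(A_{xy})_{x,y\in X}$ have $\nu\times\nu$ blocks with algebraic entries, and let $\gamma(A_{xy})=A_{\gamma x,\gamma y}$ for all $\gamma\in\Gal(\overline\Q/\Q)$. If the blocks $A_{xx}$ are invertible and $A_{ij}=0$ for distinct $i,j\in I$, then $d_\nu\le\rank A$. In particular $d_\nu\le\nu m$.
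\end{lemma}

\begin{proof}
The bilinear form $\Phi(u,v)=\sum_{x,y}x(u)\tp A_{xy}\,y(v)$ on $L^{\nu}$ takes Galois-invariant, hence rational, values. Its complexification has the matrix $A$. Apply Lemma~\ref{lem:forms} to the form
\[
  E\bigl((u,v),(u',v')\bigr)=\Phi(u,v')-\Phi(u',v)
\]
on $L^{\nu}\oplus L^{\nu}$, which has rank $2\rank A$. For the last assertion take the identity matrix.
\end{proof}

\section{Proof of the frame criterion}\label{sec:proof}

We first assume (O) and prove~\eqref{eq:kind}. Put $L=K^{+}$, $\nu=n\mu$ and $M=K^{n}$, a vector space of dimension $\nu$ over $K_c$. We identify $M\otimes\R$ with the real span of the lattice of $T_{K,S}^{n}$, and write $F$ for its maximal complex subspace and $J$ for multiplication by $\iu$ on $F$. For $i\in I$ let $\tau_i$ be the unique complex embedding in $S_c$ above $i$. By Theorem~\ref{thm:Oe}, as a complex vector space
\[
  F=\bigoplus_{i\in I}F_i,\qquad F_i=M\otimes_{K_c,\tau_i}\C\subseteq M_i .
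\]
Call a rational alternating form $E$ on $M$ \emph{ample} if
\[
  E(Jv,Jv')=E(v,v')\quad\text{and}\quad E(Jv,v)>0\qquad(v,v'\in F,\ v\ne0).
\]
The imaginary part of an ample Riemann form is ample in this sense. Conversely, a real alternating form on $M\otimes\R$ that is $J$-invariant on $F$ is the restriction of the imaginary part of a Hermitian form~\cite[Lemma~3.2]{Oe}. So a positive integer multiple of any ample $E$ comes from an ample Riemann form. We must therefore show that the least rank of an ample $E$ is $2d_\nu(L,I)$.

\subsection*{From a frame to an ample form}
Let $P$ be a $(\nu,d)$-frame. Write it as an orthogonal sum of symplectic planes $P^{1},\dots,P^{\nu}$ over $L$, and write $M$ as a direct sum of lines $M^{1},\dots,M^{\nu}$ over $K_c$. Each $F_i$ splits accordingly into complex lines $F_i^{a}\subseteq M_i^{a}$. The rational vector space $\Hom_L(M^{a},P^{a})$ is dense in
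\[
  \Hom_L(M^{a},P^{a})\otimes_\Q\R=\prod_{x\in X}\Hom_\R(M_x^{a},P_x^{a}).
\]
Consider the families $(\varphi_x)$ such that $\omega(\varphi_i(Jv),\varphi_i(v))>0$ for all $i\in I$ and $0\ne v\in F_i^{a}$. The condition prescribes the sign of the determinant of $\varphi_i\colon F_i^{a}\to P_i^{a}$, so it defines a nonempty open set. Choose $\hat\pi^{a}\in\Hom_L(M^{a},P^{a})$ in this set, and put $\hat\pi=\bigoplus_a\hat\pi^{a}$ and $E=\pi^{*}\omega$.

By~\eqref{eq:trace} the real planes $F_i^{a}$ are pairwise orthogonal for $E$. On each of them $J$ has determinant $1$ and thus preserves $E$, and $E(Jv,v)>0$ for $v\ne0$. Hence $E$ is ample, of rank at most $2d$.

\subsection*{From an ample form to a frame}
Let $E$ be ample of rank $2d$. The spaces $M_i$ need not be orthogonal for $E$. We show that they become so after being grouped over a suitable subfield of $L$.

For $x\in X$ let $\Sigma_x$ be the set of embeddings of $K_c$ above $x$. It has at least two elements, and $N$ acts transitively on it. By Theorem~\ref{thm:Oe}, $c$ acts on each $\Sigma_x$ trivially or as a transposition, and the same then holds for its conjugates. A transitive group generated by transpositions is the full symmetric group. So the permutation character of $N$ on $\Sigma_x$ is $1+\psi_x$, where $\psi_x$ is irreducible and nontrivial.

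The relation $\psi_x=\psi_{x'}$ on $X$ is $G$-invariant, since $N$ is normal. Its classes are therefore the fibres over a subfield $L_1\subseteq L$. A place $x$ lies in $I$ exactly when $\psi_x(c)\ne\psi_x(1)$. Hence $I$ is the full preimage of a set $I_1\subseteq\Sigma(L_1)$.

For $\rho\in\Sigma(K_c)$ let $M[\rho]\subseteq M\otimes\C$ be the subspace on which $K_c$ acts through $\rho$. These subspaces are defined over $\Kt$, and $\gamma M[\rho]=M[\gamma\rho]$. On $M[\tau_i]\subseteq F\otimes_\R\C$ the operator $J$ is the scalar $\iu$, so the $J$-invariance of $E$ gives $E(M[\tau_i],M[\tau_j])=0$ for $i,j\in I$. As in~\cite[Lemma~4.2]{Oe}, rationality of $E$ then yields
\[
  E\bigl(M[\gamma\tau_i],M[\gamma\tau_j]\bigr)=0\qquad(\gamma\in G).
\]
Suppose that $i$ and $j$ differ on $L_1$. The number of $N$-orbits on $\Sigma_i\times\Sigma_j$ is then $\langle1+\psi_i,1+\psi_j\rangle=1$. Since $M_i\otimes\C=\bigoplus_{\rho\in\Sigma_i}M[\rho]$, we conclude that $E(M_i,M_j)=0$.

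Now regard $M$ as a vector space over $L_1$, and put $\delta=[L:L_1]$. We have shown that the spaces $M_y$, $y\in I_1$, are pairwise orthogonal. Each contains the sum of $\delta$ of the spaces $F_i$. This sum has real dimension $2\delta\nu$, and $E$ is nondegenerate on it by positivity. Lemmas~\ref{lem:change} and~\ref{lem:forms} give
\[
  d_\nu(L,I)\le d_{\delta\nu}(L_1,I_1)\le d .
\]
This proves~\eqref{eq:kind}.

\subsection*{The equivalences}
A $(\mu,d)$-frame is also a $(\mu,d')$-frame for every $d'\ge d$. Thus (a)$\Leftrightarrow$(c) follows from Theorem~\ref{thm:Oe}, formula~\eqref{eq:kind} and the theorem of Abe and Umeno. The implication (a)$\Rightarrow$(b) is the fibration theorem.

Assume (b). The kernel of the map to the abelian variety is connected, so $\Lambda$ maps onto the lattice of that variety. The kernel is also closed and Stein, while the image of $F$ in $T_{K,S}$ is relatively compact. By Liouville's theorem the Lie algebra of the kernel meets $F$ only in $0$. Hence a Riemann form of the abelian variety pulls back to an ample Riemann form whose imaginary part has rank $2(r_2+\ell)$ on $\R\Lambda$. This is (a). \qed

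\section{The explicit values}\label{sec:values}

We prove Theorem~\ref{thm:values}, with $L=K^{+}$. By Theorem~\ref{thm:main} we have $\kappa(T)=d_\mu-\mu|I|$, and $T$ is semi-abelian exactly when this number is $0$. The remarks about the signature in (ii) and (iii) follow from $r_2=\mu|I|$ and $r_1+2r_2=\mu[K_c:\Q]\ge2\mu m$.

Given a frame, let $e_x$ be the orthogonal projection onto $P_x$. Then $\gamma(e_x)=e_{\gamma x}$, and $e_xe_y=0$ for adjacent $x,y$. For a $(\nu,\nu|I|)$-frame the $P_i$, $i\in I$, span the whole space. Conjugating this relation and averaging over $G$, we obtain
\begin{equation}\label{eq:tight}
  \sum_{i\in I}e_{\gamma i}=1\quad(\gamma\in G),\qquad\qquad\sum_{x\in X}e_x=\frac{m}{|I|}\cdot1 .
\end{equation}

\begin{proof}[Proof of (i)]
Lemma~\ref{lem:matrices} gives $d_\mu\le\mu m$. If $\Delta$ is complete, then equality holds by~\eqref{eq:adjacent}. Otherwise consider the Laplace matrix of the complement of $\Delta$. It is integral, $G$-invariant and singular, and it vanishes at the edges of $\Delta$. Its diagonal entries are nonzero because $G$ is transitive on $X$. Lemma~\ref{lem:matrices} gives $d_1<m$, whence $d_\mu<\mu m$.
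\end{proof}

\begin{proof}[Proof of (ii)]
If $I$ is a half-system and $\delta=[L:L_1]$, then Lemmas~\ref{lem:change} and~\ref{lem:matrices} give
\[
  d_\mu(L,I)\le d_{\delta\mu}(L_1,I_1)\le d_{\delta\mu}\bigl(L_0,\Sigma(L_0)\bigr)\le\delta\mu\,[L_0:\Q]=\mu|I| ,
\]
so $\kappa(T)=0$. By (i) it remains to show that $I$ is a half-system if $|I|\ge m/2$ and $\Delta$ is not complete.

For $x\in X$ put $U_x=\{\gamma\in G:\gamma x\in I\}$. This set has $|G|\,|I|/m$ elements, $U_{\gamma x}=U_x\gamma^{-1}$, and distinct vertices $x,y$ are nonadjacent exactly when $U_x\cap U_y=\emptyset$. Under our assumptions, $U_y=G\setminus U_x$ for some pair $x,y$. By transitivity every $x$ has such a partner $y$. The two equivalence relations
\[
  U_y=U_x\qquad\text{and}\qquad U_y\in\{U_x,\,G\setminus U_x\}
\]
are $G$-invariant, and each class of the second consists of two classes of the first. They define subfields $L_1\supset L_0$ with $[L_1:L_0]=2$. Since $x\in I$ means $1\in U_x$, the set $I$ is made up of exactly one small class from each large class. So it is a half-system.
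\end{proof}

\begin{proof}[Proof of (iii)]
The condition is sufficient by (ii). Conversely, take a frame satisfying~\eqref{eq:tight}, and suppose that $\lambda=m/|I|$ lies strictly between $1$ and $3$. No three of the sets $U_x$ are pairwise disjoint, so $\Delta$ has an edge among any three vertices. Fix $x$. Since $\sum_ye_xe_y=\lambda e_x\ne e_x$, there is $y\ne x$ with $e_xe_y\ne0$. The vertices $x$ and $y$ are not adjacent, so every other vertex is adjacent to one of them. Hence
\[
  \lambda\,e_xe_y=\sum_{z\in X}e_xe_ze_y=2\,e_xe_y .
\]
Thus $\lambda=2$, and $I$ is a half-system by (ii).
\end{proof}

\begin{proof}[Proof of (iv)]
If $|I|=1$, then $\Delta$ has no edges and $d_\mu=\mu$. Let $|I|=2$. If $\kappa(T)=0$, then $e_x+e_y=1$ along every edge, and an odd cycle would give $2e_x=1$, which is impossible for a projection. Conversely, let $\Delta$ be bipartite. It has no isolated vertices. Its connected components, and their colour classes, form two $G$-invariant partitions. These define subfields $L_0\subset L_1$ with $[L_1:L_0]=2$. The set $I$ maps bijectively onto the fibre $I_1\subseteq\Sigma(L_1)$ over one place $y$ of $L_0$. By Lemma~\ref{lem:change},
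$d_\mu(L,I)\le d_\mu(L_1,I_1)\le d_{2\mu}(L_0,\{y\})=2\mu$.
\end{proof}

\begin{proof}[Proof of (v)]
Sufficiency follows from (i) and (iv). Let $\kappa(T)=0$ and $|I|<m$. As $m$ is prime, $G$ induces an $m$-cycle on $X$, which we use to identify $X$ with $\Z/m$. By~\eqref{eq:tight}, $\sum_{i\in I}e_{i+a}=1$ for all $a$. This circulant system is invertible, because no nonempty proper subset of the $m$-th roots of unity has sum $0$. Its only solution is therefore $e_x=|I|^{-1}\cdot1$, and this is a projection only if $|I|=1$.
\end{proof}

\begin{proof}[Proof of (vi)]
By subadditivity $d_\nu/\nu$ converges to its infimum. We show that the infimum is $\cH(\Delta)$. If $Y$ satisfies~\eqref{eq:frame}, the blocks $\mathbf J_\nu^{-1}x(Y)\tp\mathbf J_d\,y(Y)$ form a matrix of rank at most $2d$ that is admitted in the definition of $\cH(\Delta)$, with $b=2\nu$. So $\cH(\Delta)\le d_\nu/\nu$.

Conversely, let $A$ be admitted, with block size $b$. By the Nullstellensatz we may assume, without increasing the rank, that its entries lie in a Galois number field $R$ containing the conjugates of $L$. Let $\xi$ be a column vector whose entries are a $\Q$-basis of $R$, and put
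\[
  A'_{xy}=\sum_{\gamma\in\Gal(R/\Q)}\gamma\bigl(A_{\gamma^{-1}x,\gamma^{-1}y}\otimes\xi\xi\tp\bigr).
\]
Then $\gamma(A'_{xy})=A'_{\gamma x,\gamma y}$, and $A'_{xy}=0$ for adjacent $x,y$. The blocks $A'_{xx}=1\otimes\Tr_{R/\Q}(\xi\xi\tp)$ are invertible. With $\delta=[R:\Q]$, the matrix $A'$ is a sum of $\delta$ matrices of the same rank as $A$. Lemma~\ref{lem:matrices} gives $d_{\delta b}/(\delta b)\le(\rank A)/b$.
\end{proof}

\section{Words and their number fields}\label{sec:words}

We now construct the fields of Theorem~\ref{thm:universal}. The variables $t_0,\dots,t_n$ will be called \emph{letters}. Put $Q_0=0$, and write each $Q_j$ as a sum of $h_j$ terms $\pm t_\alpha t_{\alpha'}$, with repetitions allowed and $h_0=0$. Choose an integer $w\ge3$ with $w>2h_j$ for all $j$, and put
\[
  \sigma=w(n+1),\qquad g=2^{\sigma+1},\qquad r=(s+3)g,\qquad q=w(t_0^{2}+\dots+t_n^{2}).
\]

A \emph{word} is a vector $x=(x_1,\dots,x_r)$ each of whose entries is $0$ or a letter with a sign, and in which every letter occurs exactly $w$ times. Its support has $\sigma$ elements. A nonzero entry is written $x_k=\sgn(x_k)\,|x_k|$, where $|x_k|$ is a letter. For two words, $x\cdot y=\sum_kx_ky_k$ is a quadratic form in the letters, and $x\cdot x=q$. The group $B=\{\pm1\}^{r}\rtimes S_r$ of signed permutations of the positions acts transitively on the set $X$ of words and preserves the products $x\cdot y$.

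A \emph{cell} is a set of $g$ positions. Two words $x,y$ are \emph{crossed at $k,l$} if $k\ne l$ and
\[
  \supp x\cap\supp y=\{k,l\},\qquad|x_k|=|y_l|,\qquad|x_l|=|y_k|,\qquad x\cdot y=0 .
\]

\begin{lemma}\label{lem:design}
There is an explicit set $I$ of $r$ words with the following properties, where two words are called adjacent if an element of $B$ maps them to two distinct members of $I$.
\begin{enumerate}[(i),leftmargin=0.9cm,itemsep=2pt]
\item The products $x\cdot y$ of distinct $x,y\in I$ are exactly the forms $0,2Q_1,\dots,2Q_s$.
\item Words with disjoint supports are adjacent, and so are crossed words.
\item Every cell contains the supports of $g$ pairwise adjacent words.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from the $1\times1$ zero matrix, define the Hurwitz--Radon matrices
\[
  H(a_1,\dots,a_k)=\begin{pmatrix}H(a_1,\dots,a_{k-1})&a_k\cdot1\\ a_k\cdot1&-H(a_1,\dots,a_{k-1})\end{pmatrix}.
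\]
For $\mathbf a=(a_1,\dots,a_\sigma)$, index the rows and columns of $H(\mathbf a)$ by $\{0,1\}^{\sigma}$. An entry is $\pm a_k$ if its two indices differ in the $k$-th coordinate only, and all other entries are $0$. The matrix $H(\mathbf a)$ is symmetric and linear in $\mathbf a$. Induction and polarisation give
\[
  H(\mathbf a)^{2}=(\mathbf a\cdot\mathbf a)\,1,\qquad H(\mathbf a)H(\mathbf b)+H(\mathbf b)H(\mathbf a)=2(\mathbf a\cdot\mathbf b)\,1 .
\]
Fix $j$ and write $Q_j=\sum_{k\le h_j}a_kb_k$ with signed letters $a_k,b_k$. Complete $\mathbf b$ to length $\sigma$ by zeros. Complete $\mathbf a$ to length $\sigma$ by letters and zeros so that each letter occurs exactly $w$ times in $\mathbf a$ and $\mathbf b$ together. The $g\times g$ matrix
\[
  D_j=\begin{pmatrix}H(\mathbf a)&H(\mathbf b)\\ H(\mathbf b)&H(\mathbf a)\end{pmatrix}
  \qquad\text{satisfies}\qquad
  D_jD_j\tp=\begin{pmatrix}q\cdot1&2Q_j\cdot1\\ 2Q_j\cdot1&q\cdot1\end{pmatrix}.
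\]
Let $I$ be the set of rows of the block diagonal matrix with blocks $D_0,D_0,D_0,D_1,\dots,D_s$. These rows are words. They are distinct, because $w>2h_j$ implies $q\ne2Q_j$. This proves (i). For (iii), move the rows of the first block into the given cell by a permutation.

The $B$-orbit of a pair $(x,y)$ is determined by the multiset of the pairs $(x_k,y_k)$, each taken up to sign. So the pairs of words with disjoint supports form one orbit, and it contains any two rows from different blocks. For crossed words whose letters at the two common positions are $a$ and $b$, these positions contribute $\pm(a,\varepsilon b)$ and $\pm(b,-\varepsilon a)$ with $\varepsilon=\pm1$, and the rest of the multiset is determined. Exchanging $x$ and $y$ reverses $\varepsilon$. For given $a,b$, possibly equal, the unordered crossed pairs thus form one orbit. It occurs in $D_0$: choose $k\ne l$ with $a_k=a$ and $a_l=b$, and take two rows of $H(\mathbf a)$ whose indices differ exactly in the coordinates $k$ and $l$. This proves (ii).
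\end{proof}

To turn words into embeddings we need a standard fact.

\begin{lemma}\label{lem:sqrt}
Let $L$ be totally real, let $G_0$ be the group of its Galois closure $\widetilde L$, and let $I\subseteq\Sigma(L)$ be arbitrary. There is $\beta\in L$, negative exactly at the places in $I$, such that the Galois closure of $L(\sqrt\beta)$ has the group $\{\pm1\}^{\Sigma(L)}\rtimes G_0$, acting in the natural way on $\Sigma(L(\sqrt\beta))=\Sigma(L)\times\{\pm1\}$.
\end{lemma}

\begin{proof}
Take a rational prime that splits completely in $\widetilde L$. By weak approximation there is $\beta$ with the required signs which has valuation $1$ at one prime of $L$ above it and valuation $0$ at the others. For each $x\in\Sigma(L)$ there is then a prime of $\widetilde L$ at which $x(\beta)$ has valuation $1$ and all other conjugates have valuation $0$. So the conjugates of $\beta$ are independent modulo squares in $\widetilde L$. The Galois group is a subgroup of the stated group and has the same order.
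\end{proof}

There are totally real fields of degree $r$ with group $S_r$. Applying Lemma~\ref{lem:sqrt} to one of them, with no negative places, we obtain a totally real Galois field $\Omega_0$ with group $B$. We fix it, and let $p$ be $1$ or a prime unramified in $\Omega_0$. Put
\[
  \Omega=\Omega_0(\sqrt p),\qquad\Gamma=\Gal(\Omega/\Q),\qquad\chi(\gamma)=\gamma(\sqrt p)/\sqrt p .
\]
Thus $\Gamma=B$ if $p=1$, and $\Gamma=B\times\{\pm1\}$ otherwise. Let $\gamma\in\Gamma$ act on words by its image in $B$, combined with the substitution $t_0\mapsto\chi(\gamma)t_0$. For $z\in\Omega^{n+1}$ we then have
\begin{equation}\label{eq:twist}
  (\gamma x\cdot\gamma y)(z)=(x\cdot y)(z^{\gamma}),\qquad\text{where }z^{\gamma}=(\chi(\gamma)z_0,z_1,\dots,z_n).
\end{equation}

Let $L\subseteq\Omega$ be the fixed field of the stabiliser of a word. It is totally real, and we identify $\Sigma(L)$ with $X$ as a $\Gamma$-set. Take $I$ from Lemma~\ref{lem:design} and $\beta$ from Lemma~\ref{lem:sqrt}, and put $K^{(p)}=L(\sqrt\beta)$. Its embeddings form the set $X\times\{\pm1\}$, and $c$ changes the sign exactly over $I$. Let $S^{(p)}$ consist of the real embeddings and of $I\times\{1\}$.

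The field $K^{(p)}$ has $K^{+}=L$, $r_2=r$ and $\mu=1$. Theorem~\ref{thm:Oe}, with $K_c=K^{(p)}$, gives part (i) of Theorem~\ref{thm:universal}. The image of $\Gamma$ in the symmetric group of $X$ is the same for all our primes $p$, which gives part (iii). Galois groups, fixed fields and signs of algebraic numbers are computable, so $\Omega_0$ and $\beta$ can be found by exhaustive search. It remains to prove (ii). By Theorem~\ref{thm:main}, this means deciding when $(L,I)$ has a $(1,r)$-frame.

\section{Rigidity and the proof of universality}\label{sec:rigidity}

We keep the notation of Section~\ref{sec:words}. For $z\in\Omega^{n+1}$ let $x(z)\in\Omega^{r}$ be the result of substituting $z$ for the letters of a word $x$. If $z$ is a nonzero common zero of the $Q_j$ and $W$ is a symplectic plane, then the planes $W\otimes x(z)$, $x\in I$, are pairwise orthogonal in $W\otimes\Omega^{r}$. We shall see that every $(1,r)$-frame has this shape.

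For a linear map $R$ between symplectic planes, define $\det R$ and the adjoint $R^{*}$ by $\omega(Ru,Ru')=\det R\cdot\omega(u,u')$ and $\omega(Ru,v)=\omega(u,R^{*}v)$. Then $R^{*}R=\det R\cdot1$. An endomorphism of a plane satisfies $R+R^{*}=\tr R\cdot1$, so it is a scalar if it is self-adjoint.

\begin{proposition}[rigidity]\label{prop:rigidity}
If $(L,I)$ has a $(1,r)$-frame, then $Q_1,\dots,Q_s$ have a common zero $z\in\Omega^{n+1}\setminus\{0\}$ such that $\gamma(z)$ is proportional to $z^{\gamma}$ for all $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
We regard the conjugates $P_x$ of the frame as planes in $V=\Omega^{2r}$, with orthogonal projections $e_x$. By~\eqref{eq:adjacent}, adjacent words have orthogonal planes.

\medskip\noindent\emph{Step 1: a plane for each position.}
For a cell $C$ let $V_C$ be the sum of the $P_x$ with $\supp x\subseteq C$. By Lemma~\ref{lem:design}, $V_C$ contains a nondegenerate subspace of dimension $2g$, and $V_C\perp V_{C'}$ for disjoint cells. Every cell belongs to a partition of the $r$ positions into cells. Counting dimensions, we see that $V_C$ is itself nondegenerate of dimension $2g$. The orthogonal projections $e_C$ onto the $V_C$ therefore add up to $1$ over every such partition, and $e_Ce_{C'}=0$ for disjoint cells.

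Let $k\ne l$ be positions, and let $A,A'$ be disjoint sets of $g-1$ positions avoiding $k$ and $l$. Comparing two partitions that differ only by the exchange of $k$ and $l$ gives
\[
  e_{A\cup\{k\}}-e_{A\cup\{l\}}=e_{A'\cup\{k\}}-e_{A'\cup\{l\}} .
\]
Since $r\ge3g$, any two sets of $g-1$ positions avoiding $k,l$ are disjoint from a third such set. So this difference $\theta_{kl}$ does not depend on $A$, and $\theta_{jk}+\theta_{kl}=\theta_{jl}$. Choose endomorphisms $f_k$ with $f_k-f_l=\theta_{kl}$. Then $e_C-\sum_{k\in C}f_k$ does not change when one element of $C$ is replaced, so it is independent of $C$. After adding the same endomorphism to all $f_k$, we have
\begin{equation}\label{eq:linear}
  e_C=\sum_{k\in C}f_k\qquad\text{for every cell }C .
\end{equation}

The indicator functions of the $g$-element subsets of a set with more than $g$ elements span all rational functions on that set. We use this repeatedly. First, \eqref{eq:linear} determines the $f_k$. They are self-adjoint, they have trace $2$, and $\gamma(f_k)=f_{\gamma k}$ because $\gamma(e_C)=e_{\gamma C}$. Next, varying $C'$ in $e_Ce_{C'}=0$ gives $e_Cf_l=0$ for $l\notin C$. Varying $C$ then gives $f_kf_l=0$ for $k\ne l$. As $\sum_kf_k=1$, the $f_k$ are the projections of an orthogonal decomposition
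\[
  V=V_1\oplus\dots\oplus V_r
\]
into symplectic planes. If $l\notin\supp x$, some cell contains $\supp x$ but not $l$. Hence $P_x\subseteq\bigoplus_{k\in\supp x}V_k$.

\medskip\noindent\emph{Step 2: transition maps.}
For $k\in\supp x$ put $\alpha_k^{x}=\sgn(x_k)\,f_k|_{P_x}\colon P_x\to V_k$. The decomposition of $V$ is orthogonal, so $\sum_k\det\alpha_k^{x}=1$. Thus some $\alpha_k^{x}$ is invertible; let $a=|x_k|$ be the corresponding letter. The subgroup $B$ of $\Gamma$ is transitive on the pairs $(x,k)$ with $|x_k|=a$, and $\gamma(f_ke_x)=f_{\gamma k}e_{\gamma x}$. Galois conjugation preserves ranks. Hence $\alpha_k^{x}$ is invertible \emph{whenever} $|x_k|=a$.

Let $b$ be any letter, possibly $a$. If $k\ne l$, $|x_k|=a$ and $|x_l|=b$, put
\[
  R_{lk}^{x}=\alpha_l^{x}(\alpha_k^{x})^{-1}\colon V_k\to V_l .
\]
Let $y$ be crossed with $x$ at $k,l$. The product of the signs of $x_k,x_l,y_k,y_l$ is $-1$. So the relation $P_x\perp P_y$ reads
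\[
  \omega(\alpha_k^{x}u,\alpha_k^{y}v)=\omega(\alpha_l^{x}u,\alpha_l^{y}v)\qquad(u\in P_x,\ v\in P_y),
\]
which says that $R_{kl}^{y}=(R_{lk}^{x})^{*}$. Now let $x'$ be another word with $|x'_k|=a$, $|x'_l|=b$ and the same value of $\varepsilon=\sgn(x_k)\sgn(x_l)$. Since $r\ge3\sigma$, some word $y$ is crossed at $k,l$ with both $x$ and $x'$. Therefore $R_{lk}^{x}$ depends only on $k,l,b,\varepsilon$. We denote it by $R_{lk}(b,\varepsilon)$, and we have
\begin{equation}\label{eq:adjoint}
  R_{kl}(b,-\varepsilon)=R_{lk}(b,\varepsilon)^{*} .
\end{equation}
For distinct $j,k,l$ there are words with the letters $a,a,b$ at these positions and with arbitrary signs, because $w\ge3$. They give
\begin{equation}\label{eq:cocycle}
  R_{lk}(b,\varepsilon)\,R_{kj}(a,\varepsilon')=R_{lj}(b,\varepsilon\varepsilon') .
\end{equation}

\medskip\noindent\emph{Step 3: the transition maps are scalars.}
Put $\varphi_{lk}=R_{lk}(a,1)$ and $\lambda_{lk}=\det\varphi_{lk}$. By definition $R_{lk}(a,\varepsilon)=R_{kl}(a,\varepsilon)^{-1}$, so~\eqref{eq:adjoint} gives
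\[
  R_{lk}(a,-1)=(\varphi_{lk}^{*})^{-1}=\lambda_{lk}^{-1}\varphi_{lk} .
\]
Apply~\eqref{eq:cocycle} with $b=a$ and $\varepsilon'=1$. For $\varepsilon=1$ we get $\varphi_{lk}\varphi_{kj}=\varphi_{lj}$, hence $\lambda_{lk}\lambda_{kj}=\lambda_{lj}$. For $\varepsilon=-1$ we then get $\lambda_{lk}=\lambda_{lj}$. So all $\lambda_{kj}$ equal $1$, and the $\varphi_{lk}$ are compatible isometries. We use them to identify all $V_k$ with one plane $W$, so that $V=W\otimes\Omega^{r}$ and $R_{lk}(a,\pm1)=1$.

Now~\eqref{eq:cocycle} says that $R_{lk}(b,\varepsilon)$ is an endomorphism $R_l(b)$ of $W$ that is independent of $k$ and $\varepsilon$. By~\eqref{eq:adjoint}, $R_k(b)=R_l(b)^{*}$ for all $k\ne l$. Using a third position, we see that the $R_l(b)$ are all equal and self-adjoint. They are thus equal to one scalar $z_b\in\Omega$. These scalars form a vector $z\in\Omega^{n+1}$ whose coordinate at the letter $a$ is $1$, and
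\[
  P_x=W\otimes x(z)\qquad\text{for every word }x .
\]
The planes $P_x$, $x\in I$, are pairwise orthogonal, so Lemma~\ref{lem:design}(i) gives $Q_j(z)=0$ for all $j$.

\medskip\noindent\emph{Step 4: the Galois action.}
Since $\Omega$ is real, $q(z)\ne0$, and Step~3 gives
\[
  \tr(e_xe_y)=2\,\frac{(x\cdot y)(z)^{2}}{q(z)^{2}} .
\]
We have $\gamma(\tr(e_xe_y))=\tr(e_{\gamma x}e_{\gamma y})$. By~\eqref{eq:twist}, each of the rational functions $(x\cdot y)^{2}/q^{2}$ therefore takes the same value at $\gamma(z)$ and at $z^{\gamma}$. For every letter $b\ne a$, the forms $a^{2}$, $ab$ and $a^{2}+ab$ occur as products $x\cdot y$, with words that overlap in one or two positions. Moreover
\[
  \frac ba=\frac{(a^{2}+ab)^{2}-(ab)^{2}-(a^{2})^{2}}{2\,(a^{2})^{2}} .
\]
So $b/a$ takes the same value at $\gamma(z)$ and at $z^{\gamma}$, and these two vectors are proportional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(ii)]
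Suppose the group is semi-abelian. Then $(L,I)$ has a $(1,r)$-frame; let $z$ be as in Proposition~\ref{prop:rigidity}. The projective point $[z_0/\sqrt p:z_1:\dots:z_n]$ is fixed by $\Gamma$, so it has rational coordinates $u$. They satisfy the required equations.

Conversely, let $u$ be a nonzero solution and $z=(\sqrt p\,u_0,u_1,\dots,u_n)$, so that $\gamma(z)=z^{\gamma}$. Put $A_{xy}=(x\cdot y)(z)$. By~\eqref{eq:twist}, $\gamma(A_{xy})=A_{\gamma x,\gamma y}$. The diagonal entries equal $q(z)>0$, and $A_{xy}=0$ for distinct $x,y\in I$ by Lemma~\ref{lem:design}(i). Being the Gram matrix of the vectors $x(z)\in\Omega^{r}$, the matrix $A$ has rank at most $r$. Lemma~\ref{lem:matrices} provides a $(1,r)$-frame.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{No Galois criterion}
\begin{proof}[Proof of Corollary~\ref{cor:H10}(a)]
Apply Theorem~\ref{thm:universal} to the single form $t_0^{2}-t_1^{2}-t_2^{2}$. For all sufficiently large primes $p$ the pairs $(K^{(p)},S^{(p)})$ have the same Galois data. The group is semi-abelian exactly when $pu_0^{2}=u_1^{2}+u_2^{2}$ has a nonzero rational solution, that is, when $p\equiv1\pmod4$.
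\end{proof}

\subsection{Hilbert's tenth problem}
The passage from arbitrary equations to homogeneous ones in the next proof is a version of an argument of R.~M.~Robinson; see~\cite[\S II.7]{Sm}.

\begin{proof}[Proof of Corollary~\ref{cor:H10}(b)]
The first problem is a special case of the second. Given $(K,S)$ and $\ell$, we can test (O) and $0\le\ell\le r_1/2$; if either fails, we output the polynomial $1$. Otherwise we compute $K^{+}$, $I$ and $\mu$, and expand~\eqref{eq:frame} in $\Q$-bases of $K^{+}$ and $\Kt$. This yields finitely many polynomial equations over $\Q$, which we combine by a sum of squares. By Theorem~\ref{thm:main}, this reduces the second problem to the third.

Now let a polynomial equation be given. With new variables for products it becomes a system of equations of degree at most $2$ in $y_1,\dots,y_k$. Turn these into quadratic forms by means of a variable $y_0$, and add, with further new variables, the equations
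\[
  y_0^{2}=v^{2}+\sum_{j=1}^{4}a_j^{2},\qquad u^{2}+v^{2}=2h^{2},\qquad h^{2}=\sum_{j=1}^{k}y_j^{2}+\sum_{j=1}^{4}b_j^{2}.
\]
In a rational solution with $y_0=0$ we have $v=a_j=0$, then $u=h=0$ because $\sqrt2$ is irrational, and finally $y_j=b_j=0$. So every nonzero solution has $y_0\ne0$ and gives a solution of the original equation. Conversely, start from a solution $y_1,\dots,y_k$ of the affine system. Put $y_0=v=1$ and $a_j=0$, take a large solution of the Pell equation $u^{2}-2h^{2}=-1$, and find the $b_j$ by the four-square theorem. The original equation is thus solvable exactly when our quadratic forms have a nonzero common rational zero. Theorem~\ref{thm:universal}, with $p=1$, reduces this to the first problem.
\end{proof}

\section{Examples and remarks}\label{sec:examples}

\begin{example}[the smallest degree]
If $[K:\Q]\le5$, then $m\le2$, and every quasi-abelian $T_{K,S}$ is semi-abelian by Theorem~\ref{thm:values}(iv). In degree $6$ take $K=\Q(\theta)$ with $\theta^{6}-3\theta^{2}-1=0$. The cubic $y^{3}-3y-1$ has one positive and two negative roots. So $K$ has signature $(2,2)$, with $m=3$ and $|I|=2$. All four groups $T_{K,S}$ are quasi-abelian, and $\kappa=1$ by Theorem~\ref{thm:values}(ii). They are extensions of abelian threefolds by $\C$, but not of abelian surfaces by $(\C^{\times})^{2}$.

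The fields of degree $9$ in~\cite[Example~13.1]{Oe} also have $m=3$ and $|I|=2$, and hence $\kappa=1$. The quasi-abelian groups in~\cite[Examples~13.2--13.4]{Oe} have $|I|=m$ and are semi-abelian.
\end{example}

\begin{example}[two complex places]
Let $L$ be totally real of degree $m\ge2$, and let $K=L(\sqrt\beta)$ with $\beta$ negative at exactly two places. The signature is $(2m-4,2)$. If the Galois group of $L$ is $S_m$, then $\Delta$ is complete and $\kappa=m-2=r_1/2$. Thus every nonnegative integer is the kind of some $T_{K,S}$. If instead $L$ is cyclic of even degree and the two places differ by a generator of its Galois group, then $\Delta$ is bipartite and $\kappa=0$. So both extreme values of the kind occur in the same signature.
\end{example}

\begin{example}[a group whose cube is semi-abelian]\label{ex:cube}
Inside a totally real Galois field with group $S_6$, let $L$ be a subfield of degree $15$ whose embeddings correspond to the two-element subsets of $\{1,\dots,6\}$. Let $I$ consist of the five subsets containing $1$, and let $K=L(\sqrt\beta)$ with $\beta$ negative exactly on $I$. The signature is $(20,5)$, so $r_1=4r_2$, just outside the range of Theorem~\ref{thm:values}(iii). Two distinct subsets are adjacent in $\Delta$ when they meet. We claim that
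\[
  \kappa(T_{K,S}^{n})=0\quad\Longleftrightarrow\quad3\mid n .
\]

There are $15$ partitions of $\{1,\dots,6\}$ into three pairs, and they correspond to the embeddings of another totally real field $L'$. The rational symplectic space $(L'^{\,2},\Tr_{L'/\Q}\circ\,\omega)$ splits over $\R$ into $15$ orthogonal planes, one for each partition. Let $P_x$ be the sum of the three planes whose partition contains the pair $x$. Then $\gamma P_x=P_{\gamma x}$, and every partition contains exactly one member of $I$. This is a $(3,15)$-frame, so $\kappa(T_{K,S}^{n})=0$ when $3\mid n$.

Conversely, take an $(n,5n)$-frame. By~\eqref{eq:tight}, $\sum_xe_x=3\cdot1$. Let $\{x,y,z\}$ be a partition into pairs. Multiplying by $e_x$ on the left and $e_y$ on the right gives $e_xe_ze_y=e_xe_y$, and likewise for every ordering of $x,y,z$. Hence
\[
  (e_xe_y)^{2}=e_x(e_ye_ze_x)e_y=e_xe_ze_xe_y=e_xe_ze_y=e_xe_y .
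\]
So $t=\tr(e_xe_y)$ is an integer, and by Galois conjugation it is the same for all disjoint $x,y$. Each $x$ is disjoint from six pairs. Taking traces in $\sum_ye_xe_y=3e_x$ gives $2n+6t=6n$, so $3\mid n$. In particular, a direct factor of a semi-abelian Cousin group need not be semi-abelian.
\end{example}

\begin{remark}[scope]
The proofs use only $\Lambda\otimes\Q$, so all results hold with any lattice of $K$ in place of $\OK$. The fields of Theorem~\ref{thm:universal} have very large degree, and $m/|I|$ grows with the equations. By Theorem~\ref{thm:values}(iii), the Galois data decide whether $T_{K,S}$ is semi-abelian as long as $m/|I|<3$. We have not determined the smallest ratio at which they cease to do so.
\end{remark}

\end{document}
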